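\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{problem}[prop]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}

\begin{document}
\title{Transitive actions of braid groups on small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the braid group $B_n$ acts transitively on fewer than $2^{n-8}/(n+1)$ points, then the action is induced from the stabiliser of a set of $j<n/2$ strands, and this stabiliser acts through the direct product of $\Z$ and the framed braid group on $j$ strands. This takes the classification of Artin and Lin from degree $2n$ to a bound which, for even $n$, is best possible up to a factor of order $\sqrt n$.
\end{abstract}

\maketitle

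\section{Introduction}

Permutation representations of braid groups have been studied since 1947, when Artin~\cite{artin} listed the transitive actions of $B_n$ on $n$ points. Lin~\cite{lin} carried the classification up to $2n$ points and applied it to homomorphisms between braid groups. Matei and Suciu~\cite{ms} then made a conjecture on the number of subgroups of low index in $B_n$ for large $n$. Ferman, Nowik, Schwartz and Teicher~\cite{fnst} constructed actions of degree $rn$ for every $r\ge2$ and classified some such actions under an additional hypothesis. Their examples led them to refute that conjecture and to propose a corrected one. All this work concerns the following problem, which to our knowledge has no complete solution beyond degree $2n$.

\begin{problem}\label{problem}
Determine the transitive actions of $B_n$ of small degree, or equivalently the conjugacy classes of subgroups of small index in $B_n$.
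\end{problem}

Similar questions have been studied for mapping class groups by Berrick, Gebhardt and Paris~\cite{bgp}, and for automorphism groups of free groups by Baumeister, Kielak and Pierro~\cite{bkp}.

Recall that $B_n$ is generated by $\sigma_1,\ldots,\sigma_{n-1}$, subject to the relations
\begin{itemize}
\item $\sigma_i\sigma_k=\sigma_k\sigma_i$ for $|i-k|>1$;
\item $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ for $1\le i\le n-2$.
\end{itemize}
We write $[n]=\{1,\ldots,n\}$, identify $B_m$ with $\langle\sigma_1,\ldots,\sigma_{m-1}\rangle$ for $m\le n$, and denote commutator subgroups by a prime. Groups act on the left.

There are three evident sources of transitive actions.
\begin{itemize}
\item All the $\sigma_i$ may act as the same cycle. Such an action is called \emph{cyclic}. For $n>8$, Lin proved that every transitive action of degree less than $2n$ and different from $n$ is cyclic.
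\item Through $\Sym_n$, the group $B_n$ acts on the $j$-subsets of $[n]$. Let $M_j$ be the stabiliser of $\{n-j+1,\ldots,n\}$.
\item Let $K_j=\Z\times(\Z^j\rtimes B_j)$, where $B_j$ permutes the coordinates of $\Z^j$. The second factor is the \emph{framed braid group}~\cite{ks}. Thus $K_0=\Z$ and $K_1=\Z^2$. There is an epimorphism $\theta_j:M_j\to K_j$ which records the exponent sum of the braid formed by the first $n-j$ strands, the total linking number of each of the last $j$ strands with the first $n-j$, and the braid formed by the last $j$ strands. A transitive $K_j$-set $F$ is therefore an $M_j$-set, and it induces a transitive $B_n$-set
\[\Omega(j,F)=B_n\times_{M_j}F\]
of degree $\binom nj|F|$.
\end{itemize}

The third construction includes the other two. Our main result says that nothing else occurs until the degree is close to $2^n$.

\begin{thm}\label{maintheorem}
Let $\Omega$ be a transitive $B_n$-set of degree
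\[N<\frac{2^{n-8}}{n+1}.\]
Then $\Omega\cong\Omega(j,F)$ for exactly one $j<n/2$ and, up to isomorphism, exactly one transitive $K_j$-set $F$. In particular, one of the following holds:
\begin{enumerate}
\item $j=0$ and the action is cyclic;
\item $j\ge1$, $|F|=1$, and the action is that of $\Sym_n$ on $j$-subsets;
\item $j\ge1$, $|F|>1$, and the action is imprimitive, with $\binom nj$ blocks which are permuted as the $j$-subsets are.
\end{enumerate}
\end{thm}

For $n\ge20$ this gives an explicit list of all transitive actions of degree less than $\binom n2$ (Corollary~\ref{quadratic}). The first few counts appear in Table~\ref{counts}. For general $j$ one cannot be much more explicit, since every transitive action of $B_j$ provides a set $F$. When $n$ is even, the action on partitions of $[n]$ into two halves has degree $\frac12\binom n{n/2}\sim2^n/\sqrt{2\pi n}$ and is not of the form $\Omega(j,F)$ with $j<n/2$. So in that case the bound in the theorem can be raised by at most a factor of order $\sqrt n$.

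\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Degree&Number of actions&Reference\\
\hline
\hline
$n$&1&\cite{artin}\\
$2n$&3&\cite{lin}\\
\hline
$3n$&4&Corollary~\ref{quadratic}\\
$4n$&7&Corollary~\ref{quadratic}\\
$5n$&6&Corollary~\ref{quadratic}\\
$6n$&12&Corollary~\ref{quadratic}\\
\hline
\end{tabular}
\caption{Non-cyclic transitive actions of $B_n$, up to isomorphism, for $n\ge20$.}\label{counts}
\end{center}
\end{table}

Our starting point is the method by which Cameron, Fernandes, Leemans and Mixer~\cite{cflm} bound the rank of a transitive string C-group in terms of its degree. They choose maximal blocks and divide the string of generators into a set $L$, a set $C$ commuting with $L$, and a small remainder $R$. A centraliser argument then controls $C$, and a bound on group orders deals with the primitive case. The braid generators also form a string, and we take
\[L=\{\sigma_1,\ldots,\sigma_{m-1}\},\quad R=\{\sigma_m\},\quad C=\{\sigma_{m+1},\ldots,\sigma_{n-1}\}.\]
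Our blocks are orbits of $\langle L\rangle$, chosen to be maximal for a suitable weighting. We have no intersection property, and it is the braid relation between $R$ and $C$ that forces $C$ to fix these blocks. The centraliser argument then applies, and the bound on orders that we need is a theorem of Kolay~\cite{kolay}. The Classification of Finite Simple Groups is not used.

To describe the division of the proof we use the \emph{band generators} of Birman, Ko and Lee~\cite{bkl},
\[a_{pq}=a_{qp}=(\sigma_{q-1}\cdots\sigma_{p+1})\sigma_p(\sigma_{q-1}\cdots\sigma_{p+1})^{-1}\qquad(p<q).\]
For $T\subseteq[n]$, put $B_T=\langle a_{pq}:p,q\in T,\ p\ne q\rangle$. We call $T$ \emph{flat} at a point $y$ if $B_T'$ fixes $y$. A \emph{line} at $y$ is a maximal flat set, and it is \emph{long} if it has at least $n/2+1$ elements. Actions in which no point has a long line turn out to be too large (Proposition~\ref{nolong}). The remaining actions of small degree are identified in Propositions~\ref{long} and~\ref{kernel}.

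\section{Actions without a long line}\label{secnolong}

Throughout this section, $n\ge2$ and $\Omega$ is a non-empty finite $B_n$-set of degree $N$. It need not be transitive.

\begin{prop}\label{nolong}
If no point of $\Omega$ has a long line, then $N\ge2^{n-8}/(n+1)$.
\end{prop}

We first collect the facts on which the proof depends.

The band generators satisfy the following relations~\cite{bkl}:
\begin{align}
a_{pq}a_{uv}&=a_{uv}a_{pq}&&\text{if $p<q<u<v$ or $p<u<v<q$},\label{far}\\
a_{qr}a_{pq}&=a_{pr}a_{qr}=a_{pq}a_{pr}&&\text{if $p<q<r$}.\label{triple}
\end{align}
We also need the identity
\begin{equation}\label{slide}
(\sigma_{i+1}\cdots\sigma_m)^{-1}\sigma_i(\sigma_{i+1}\cdots\sigma_m)
=(\sigma_i\cdots\sigma_{m-1})\sigma_m(\sigma_i\cdots\sigma_{m-1})^{-1}
\end{equation}
for $i\le m$. It holds because $\delta=\sigma_i\cdots\sigma_m$ satisfies $\delta\sigma_k=\sigma_{k+1}\delta$ for $i\le k<m$.

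Let $\Omega_T$ be the set of points at which $T$ is flat. Since $\sigma_i=a_{i,i+1}$, relations \eqref{far} and \eqref{triple} give two rules.
\begin{itemize}
\item If $T$ contains both or neither of $i$ and $i+1$, then $\sigma_i$ normalises $B_T$. Hence $\sigma_i\Omega_T=\Omega_T$.
\item If $i\in T$ and $i+1\notin T$, and $T^*$ is obtained from $T$ by replacing $i$ with $i+1$, then $\sigma_iB_T\sigma_i^{-1}=B_{T^*}$. Hence $\sigma_i\Omega_T=\Omega_{T^*}$.
\end{itemize}
Every $s$-subset can be reached from $[s]$ by moves of the second kind. So $B_T$ is conjugate to $B_{[s]}=B_s$ whenever $|T|=s$, and the number $f(s)=|\Omega_T|$ depends only on $s$. Note that $f(2)=N$.

Subsets of flat sets are flat. We claim that if $T$ and $U$ are flat at $y$ and share two elements $c$ and $d$, then $T\cup U$ is flat at $y$. Put $a=a_{cd}$ and $Z=\langle a\rangle y$. The group $B_T$ acts on the orbit of $y$ through its abelianisation, where all its band generators coincide by \eqref{triple}. So this orbit is $Z$, and each band generator of $B_T$ acts on $Z$ as $a$ does. The same is true of $B_U$. If $p\in T\setminus U$ and $q\in U\setminus T$, then \eqref{triple} expresses $a_{pq}$ as a conjugate of one of $a_{pc}$, $a_{cq}$ by a power of the other. So $a_{pq}$ too preserves $Z$ and acts on it as $a$ does, which proves the claim. Thus, at any point, \emph{every pair of elements of $[n]$ lies in exactly one line}.

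A permutation group which centralises a transitive group is semiregular. We combine this with the following result.

\begin{thm}[Kolay~\cite{kolay}]\label{kolayThm}
For $w\ge5$, every non-cyclic quotient of $B_w$ has order at least $w!$.
\end{thm}

It follows that, for $s\ge7$, every non-trivial quotient $\psi(B_s')$ of $B_s'$ has order at least $(s-2)!$. Indeed, the elements $\sigma_i\sigma_{s-1}^{-1}$ with $i\le s-3$ lie in $B_s'$ and satisfy the relations of $B_{s-2}$. By Theorem~\ref{kolayThm}, it is enough to show that their images do not generate a cyclic group. If they did, the braid relation would give $\psi(\sigma_1\sigma_2^{-1})=1$. Now $B_s'$ is generated by the $B_s$-conjugates of $\sigma_1\sigma_2^{-1}$. These are also its $B_s'$-conjugates, because $\sigma_4$ centralises it. So $\psi$ would be trivial.

We now choose the blocks. Put
\[\varphi(m)=\frac{2^m}{m+1}.\]
Among all pairs $(m,O)$, where $1\le m\le n$ and $O$ is an orbit of $B_m$, take one for which $|O|/\varphi(m)$ is greatest and, subject to this, $m$ is greatest. We call it an \emph{extremal pair}. Comparison with $m=1$ shows that $|O|\ge\varphi(m)$.

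\begin{prop}\label{blocks}
Let $(m,O)$ be an extremal pair, and let $C=\{\sigma_{m+1},\ldots,\sigma_{n-1}\}$. Then $\langle C\rangle$ preserves $O$ and induces a semiregular group on it.
\end{prop}

\begin{proof}
We may suppose that $m\le n-2$, since otherwise $C$ is empty. Let $\mathcal B$ be the set of all $B_m$-orbits of size $|O|$. The group $\langle C\rangle$ centralises $B_m$, so it permutes $\mathcal B$. For $P\in\mathcal B$, let $\widehat P$ be the $B_{m+1}$-orbit containing $P$. By extremality,
\begin{equation}\label{majority}
|\widehat P|<\frac{2(m+1)}{m+2}\,|P|.
\end{equation}
In particular, $P$ is the only member of $\mathcal B$ which meets $\widehat P$.

Let $I=|P\cap\sigma_mP|$. We show that $I>|P|/2$. Put $c_i=\sigma_i\cdots\sigma_m$ for $1\le i\le m$, and $c_{m+1}=1$. For $i<k\le m+1$ we have
\[c_k^{-1}c_i=(\sigma_i\cdots\sigma_{k-2})\,c_k^{-1}\sigma_{k-1}c_k,\]
and this lies in $B_m\sigma_mB_m$ by \eqref{slide}. Hence any two of the $m+1$ subsets $c_1P,\ldots,c_{m+1}P$ of $\widehat P$ have exactly $I$ points in common. Apply the Cauchy--Schwarz inequality to the sum of their characteristic functions. This gives
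\[(m+1)^2|P|^2\le|\widehat P|\,(m+1)\bigl(|P|+mI\bigr).\]
By \eqref{majority} we get $|P|+mI>(m+2)|P|/2$, that is, $I>|P|/2$.

So $\sigma_m$ sends more than half of the points of $P$ back into $P$. The same holds for $P^*=\sigma_{m+1}P$, which also belongs to $\mathcal B$. Therefore some $y\in P$ satisfies both
\[\sigma_my\in P\qquad\text{and}\qquad\sigma_m\sigma_{m+1}y\in P^*.\]
Consider the point
\[z=\sigma_{m+1}\sigma_m\sigma_{m+1}y=\sigma_m\sigma_{m+1}\sigma_my.\]
The first expression puts $z$ in $\sigma_{m+1}P^*$. The second puts it in $\sigma_mP^*\subseteq\widehat{P^*}$. Hence $\sigma_{m+1}P^*=P^*=\sigma_{m+1}P$, and so $P^*=P$.

Thus $\sigma_{m+1}$ acts trivially on $\mathcal B$. The other elements of $C$ are conjugate to it in $\langle C\rangle$, so they do too. Finally, $\langle C\rangle$ is semiregular on $O$ because it centralises the transitive group induced by $B_m$.
\end{proof}

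The symmetry among the sets $c_iP$ is a finite form of the spreadability which Gohm and K\"ostler~\cite{gk} derive from actions of the infinite braid group.

\begin{prop}\label{manyflat}
There is an integer $s$ with $2\le s\le n$ such that
\[f(s)\ge\frac{2^{n-s-6}}{n+1}.\]
\end{prop}

\begin{proof}
We use induction on $n$. Let $(m,O)$ be an extremal pair and put $w=n-m$. Then
\[|O|\ge\varphi(m)\ge\frac{2^{n-w}}{n+1}.\]
Let $Q$ be the semiregular group induced on $O$ by $\langle C\rangle=B_{\{m+1,\ldots,n\}}$. There are three cases, and only the last needs the inductive hypothesis.

\medskip\noindent\underline{Case 1:} $w\le8$. Here $f(2)=N\ge|O|\ge2^{n-8}/(n+1)$, so we can take $s=2$.

\medskip\noindent\underline{Case 2:} $w\ge9$ and $Q$ is cyclic. The set $\{m+1,\ldots,n\}$ is flat at every point of $O$. Hence $f(w)\ge|O|$, and we can take $s=w$.

\medskip\noindent\underline{Case 3:} $w\ge9$ and $Q$ is not cyclic. Then $|Q|\ge w!$ by Theorem~\ref{kolayThm}. In particular $|O|>1$, so $2\le m<n$. The orbits of $Q$ on $O$ all have size $|Q|$, and $B_m$ permutes them. Apply the inductive hypothesis to this action of $B_m$. We find $s$, with $2\le s\le m$, such that $B_s'$ preserves at least $2^{m-s-6}/(m+1)$ orbits of $Q$. Their union $X$ satisfies
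\begin{equation}\label{sizeX}
|X|\ge|Q|\cdot\frac{2^{m-s-6}}{n+1}.
\end{equation}

If $B_s'$ fixes $X$ pointwise, then $f(s)\ge|X|$, and the result follows from $|Q|\ge2^w$.

Otherwise $B_s'$ acts non-trivially on some orbit of $Q$. It centralises $Q$, so the group it induces on that orbit is semiregular and has order at most $|Q|$. Put $t=\max(w,s-2)$, so that $t\ge9$. By Theorem~\ref{kolayThm} and the remark after it,
\[|Q|\ge t!\ge4^t\ge2^{w+s-2}.\]
Now \eqref{sizeX} gives $f(2)=N\ge|X|\ge2^{n-8}/(n+1)$, as in Case~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nolong}]
The hypothesis forces $n\ge3$. Let $\ell$ be the greatest size of a line at any point, so that $\ell-2<(n-2)/2$. Fix a point $y$ and an integer $s$ with $2\le s\le n$. A pair of elements of $[n]$ lies in $\binom{n-2}{s-2}$ subsets of size $s$. Those which are flat at $y$ are contained in the unique line through the pair, so there are at most $\binom{\ell-2}{s-2}$ of them. Summing over all pairs, we see that the proportion of $s$-subsets which are flat at $y$ is at most
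\[\binom{\ell-2}{s-2}\Big/\binom{n-2}{s-2}\le2^{-(s-2)}.\]
Averaging over $y$ gives $N\ge2^{s-2}f(s)$. It remains to take $s$ as in Proposition~\ref{manyflat}.
\end{proof}

\section{Actions with a long line}

From now on $\Omega$ is a transitive $B_n$-set of degree $N<2^{n-8}/(n+1)$. This forces $n\ge12$. By Proposition~\ref{nolong}, some point has a long line. Let $s$ be the greatest size of a line at any point, and put $j=n-s$. Then $j<n/2$.

\begin{prop}\label{long}
The set $F=\Omega_{[s]}$ is an orbit of $M_j$, and $\Omega\cong B_n\times_{M_j}F$.
\end{prop}

We shall need generators for $M_j$ when $j\ge1$. It is generated by $\sigma_s^2$ together with the $\sigma_i$ for $i\ne s$. To see this, note that these elements generate a group which maps onto $\Sym_s\times\Sym_j$. For $p\le s<q$, the element $a_{pq}$ is conjugate to $\sigma_s$ under $\langle\sigma_i:i\ne s\rangle$, by the rules of Section~\ref{secnolong}. So the group contains all the $a_{pq}^2$, and these generate the pure braid group.

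\begin{proof}
If $s=n$, the normal subgroup $B_n'$ fixes a point and hence acts trivially, and there is nothing to prove. Suppose that $s<n$. Two long lines at the same point would share at least two elements, so each point has at most one long line. We proceed in three steps.

\medskip\noindent\underline{Step 1:} every point has a long line.

Let $T\subseteq[n]$ with $|T|\ge2$. If $T$ is flat at $y$, then the flat sets containing $T$ are exactly the sets between $T$ and the line through it. So the number of points at which $T$ is a line is
\[\sum_{U\supseteq T}(-1)^{|U|-|T|}f(|U|),\]
which depends only on $|T|$. Consequently, if a long line of size $\ell$ occurs at some point, then every $\ell$-subset is the long line of some point, and $N\ge\binom n\ell$.

Let $h=\lceil n/2\rceil+1$, the least possible size of a long line. We have $\binom n{h-1}\ge2^n/(n+1)$. Since $n\ge12$, each of $\binom nh$ and $\binom n{h+1}$ is at least $\frac14\binom n{h-1}$, and so exceeds $N$. Therefore every long line has at least $h+2$ elements.

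Suppose that $y$ has a long line $\Lambda(y)$. The set $\Lambda(y)\setminus\{i,i+1\}$ has at least $h$ elements and is flat at $\sigma_iy$ and at $\sigma_i^{-1}y$. So these two points have long lines containing it. By transitivity, $\Lambda(y)$ is defined for every $y\in\Omega$. The same argument shows that
\begin{equation}\label{persist}
\Lambda(\sigma_iy)\setminus\{i,i+1\}=\Lambda(y)\setminus\{i,i+1\}
\end{equation}
for all $y$ and $i$.

\medskip\noindent\underline{Step 2:} $M_j$ preserves $F$.

The generators $\sigma_i$ with $i\ne s$ normalise $B_s$ and so preserve $F$. It remains to treat $\sigma_s^2$. Put
\[\gamma=\sigma_2\sigma_3\cdots\sigma_s,\qquad T=\{1,3,4,\ldots,s+1\}.\]
The second rule of Section~\ref{secnolong} gives $\gamma F=\Omega_T$. Take $y\in F$ and let $z=\sigma_1^2\gamma y$. Since $T\subseteq\Lambda(\gamma y)$, equation \eqref{persist} shows that
\[\{3,4,\ldots,s+1\}\subseteq\Lambda(z).\]

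Now consider the braid
\[D=\sigma_s\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_s,\]
in which strand $s+1$ travels once around the first $s$ strands. It centralises $B_s$. So $Dy\in F$, and in particular $1\in\Lambda(Dy)$. But $Dy=\sigma_s\cdots\sigma_2z$, and by \eqref{persist} none of $\sigma_2,\ldots,\sigma_s$ affects whether $1$ lies in the long line. Hence $1\in\Lambda(z)$.

We have shown that $T\subseteq\Lambda(z)$, that is, $z\in\gamma F$. So $\gamma^{-1}\sigma_1^2\gamma$ preserves the finite set $F$. By \eqref{slide}, this element is conjugate to $\sigma_s^2$ under $B_s$. Therefore $\sigma_s^2$ preserves $F$.

\medskip\noindent\underline{Step 3:} the action is induced.

The set $F$ is non-empty, since $f(s)>0$. For each $s$-subset $U$, the second rule of Section~\ref{secnolong} provides a braid $g_U$ whose permutation takes $[s]$ to $U$ and which satisfies $g_UF=\Omega_U$. The $g_U$ represent the left cosets of $M_j$. By Step~2, the sets $\Omega_U$ are therefore all the translates of $F$, and by transitivity they cover $\Omega$.

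They are also pairwise disjoint. Indeed, two different $s$-subsets share at least two elements, so if both were flat at a point then their union would be flat, contrary to the choice of $s$. Thus $F$ is a block of imprimitivity with stabiliser $M_j$, and the proposition follows.
\end{proof}

The group $B_s'$ acts trivially on $F$, and hence so does its normal closure in $M_j$. We now identify the quotient.

\begin{prop}\label{kernel}
Let $s=n-j\ge3$. The homomorphism $\theta_j:M_j\to K_j$ is surjective, and its kernel is the normal closure of $B_s'$ in $M_j$.
\end{prop}

\begin{proof}
This is clear if $j=0$, so let $j\ge1$. Write $\overline M$ for the quotient of $M_j$ by the normal closure of $B_s'$. Since $\theta_j$ kills $B_s'$, it induces a homomorphism $\overline\theta:\overline M\to K_j$.

In $\overline M$ the elements $\sigma_1,\ldots,\sigma_{s-1}$ have a common image $\zeta$. Let $\tau$ be the image of $\sigma_s^2$, and let $\beta_i$ be the image of $\sigma_{s+i}$ for $1\le i<j$. These elements generate $\overline M$. The map $\overline\theta$ sends $\zeta$ to the generator of the factor $\Z$, sends $\tau$ to the first basis vector of $\Z^j$, and sends the $\beta_i$ to the standard generators of $B_j$. It suffices to show that $\zeta$, $\tau$ and the $\beta_i$ satisfy the defining relations of $K_j$, for then $\overline\theta$ has an inverse.

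The element $\zeta$ is central, because $\sigma_1$ commutes with $\sigma_s,\ldots,\sigma_{n-1}$. This settles the case $j=1$, so let $j\ge2$. Clearly the $\beta_i$ satisfy the braid relations, and $\tau$ commutes with $\beta_i$ for $i\ge2$. By \eqref{far}, $\sigma_s$ commutes with
\[a_{s-1,s+2}=\sigma_{s+1}\sigma_{s-1}^{-1}\sigma_s\sigma_{s-1}\sigma_{s+1}^{-1}.\]
Squaring and passing to $\overline M$, we find that $\tau$ commutes with $\beta_1\tau\beta_1^{-1}$. Also $\sigma_s$ commutes with $\sigma_{s+1}\sigma_s^2\sigma_{s+1}$, so $\tau$ commutes with $\beta_1\tau\beta_1$. Hence $\tau$ commutes with $\beta_1^2$.

So $\tau$ is centralised by the image of the stabiliser of the first strand in $B_j$, this image being generated by $\beta_1^2,\beta_2,\ldots,\beta_{j-1}$. The conjugates of $\tau$ under $B_j$ can therefore be labelled $\tau_1=\tau,\tau_2,\ldots,\tau_j$ in such a way that $B_j$ permutes them as it permutes its strands. Since $\tau_1$ and $\tau_2$ commute and $B_j$ is $2$-transitive on the strands, all the $\tau_k$ commute. These are the required relations.
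\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Propositions~\ref{nolong}, \ref{long} and~\ref{kernel} show that $\Omega\cong\Omega(j,F)$ for some $j<n/2$ and some transitive $K_j$-set $F$.

For uniqueness, take any such $j$ and $F$, and let $\pi$ be the projection from $\Omega(j,F)$ onto the set of $j$-subsets of $[n]$. If $|T|\ge3$ and $T$ is flat at $y$, then the alternating group on $T$ preserves $\pi(y)$. So $T$ lies in $\pi(y)$ or in its complement. It follows that $n-j$ is the greatest size of a flat set, and that the points at which $[n-j]$ is flat are exactly those of the fibre $F$ over $\{n-j+1,\ldots,n\}$. Thus $j$, the map $\pi$ and the $K_j$-set $F$ are all determined by the action.
\end{proof}

The same observation justifies our remark on partitions into two halves: in that action, for $n\ge6$, no flat set has more than $n/2$ elements.

\section{Consequences}

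\begin{coro}\label{quadratic}
Let $n\ge20$ and $N<\binom n2$. If $n$ does not divide $N$, then every transitive action of $B_n$ of degree $N$ is cyclic. If $N=rn$, then there are exactly $\sum_{d\mid r}d$ non-cyclic ones up to isomorphism, one for each subgroup $H$ of index $r$ in $\Z^2=\langle\zeta,\tau\rangle$. The action belonging to $H$ is given on $[n]\times\Z^2/H$ by
\[
\sigma_i(p,v)=\begin{cases}
(i+1,\,v)&\text{if }p=i,\\
(i,\,v+\tau)&\text{if }p=i+1,\\
(p,\,v+\zeta)&\text{otherwise.}
\end{cases}
\]
\end{coro}

\begin{proof}
For $n\ge20$ we have $\binom n2\le2^{n-8}/(n+1)$, so Theorem~\ref{maintheorem} applies, and it gives $j\le1$. The transitive sets of size $r$ for $K_1=\Z^2$ correspond to the subgroups of index $r$, and there are $\sum_{d\mid r}d$ of these. The displayed permutations satisfy the braid relations, by a direct check. On the fibre $p=n$, the generators $\sigma_1,\ldots,\sigma_{n-2}$ act by adding $\zeta$, and $\sigma_{n-1}^2$ acts by adding $\tau$. So the displayed action is $\Omega(1,\Z^2/H)$.
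\end{proof}

The next statement gives the number of subgroups of low index, which is the subject of the conjectures in~\cite{ms,fnst}. Write $a_N(G)$ for the number of subgroups of index $N$ in a group $G$, with the convention that $a_N(G)=0$ when $N$ is not an integer.

\begin{coro}
If $N<2^{n-8}/(n+1)$, then
\[a_N(B_n)=\sum_{0\le j<n/2}\binom nj\,a_{N/\binom nj}(K_j).\]
In particular, if $n\ge20$ and $N<\binom n2$, then $a_N(B_n)=1+n\sum_{d\mid r}d$ when $N=rn$, and $a_N(B_n)=1$ when $n$ does not divide $N$.
\end{coro}

\begin{proof}
A subgroup of index $N$ is the stabiliser of the base point $y$ in its coset action. By the proof of Theorem~\ref{maintheorem}, it determines $j$ and the $j$-subset $\pi(y)$. For fixed $j$, conjugation shows that each $j$-subset arises from the same number of subgroups. Those with $\pi(y)=\{n-j+1,\ldots,n\}$ are the preimages under $\theta_j$ of the subgroups of index $N/\binom nj$ in $K_j$.
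\end{proof}

We also obtain an analogue for braid groups of the classical theorem on subgroups of small index in $\Sym_n$ and $\Alt_n$~\cite[Section~5.2]{dm}.

\begin{coro}
Let $1\le k\le n/2$, and let $H$ be a subgroup of $B_n$ whose index is less than both $\binom nk$ and $2^{n-8}/(n+1)$. Then, for some $j<k$, a conjugate of $H$ lies between $\ker\theta_j$ and $M_j$. In particular, it contains $B_{n-j}'$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{maintheorem} to the cosets of $H$. The degree is at least $\binom nj$, so $j<k$. The stabiliser of a point of $F$ is a conjugate of $H$ with the stated property.
\end{proof}

\begin{coro}
A primitive action of $B_n$ of degree $N$, where $1<N<2^{n-8}/(n+1)$, is either cyclic of prime degree or the action of $\Sym_n$ on $j$-subsets. Consequently, if $5\le N<2^{n-8}/(n+1)$ and $N\ne n$, then neither $\Alt_N$ nor $\Sym_N$ is a quotient of $B_n$.
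\end{coro}

\begin{proof}
Primitivity excludes the third case of Theorem~\ref{maintheorem}. A quotient $\Alt_N$ or $\Sym_N$ would give a non-cyclic $2$-transitive action of degree $N$, and the action on $j$-subsets with $1\le j<n/2$ is $2$-transitive only for $j=1$.
\end{proof}

\end{document}
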